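\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fk}{\mathfrak}
\newcommand{\ep}{\epsilon}
\newcommand{\bpsi}{\overline{\psi}}

\title{Whittaker charts on Schubert cells and Bessel integrals for reductive groups}
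\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved a conjecture of Miller and Schmid by constructing, for each Weyl group element of $\GL(r)$, birational coordinates which factor the Whittaker distribution and whose logarithmic vector fields satisfy a triangularity condition. We find the exact range of this theorem: a split simple group has such coordinates for every Weyl group element if and only if it is of type $A$ or $B$. We also show that, after a monomial substitution, triangularity holds for every split group and every reduced word. On the analytic side, we prove by integration by parts that the Jacquet and Bessel integrals of any real reductive group are sums of rapidly convergent dyadic series, for all spectral parameters. For $\GL(r,\R)$ this gives, in every rank, the interchange of integrals, the analytic continuation and the direct integral representation which Buttcane conjectured for the kernels of the Kuznetsov formula.
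\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Whittaker functional on a smooth representation of a real reductive group is a continuous linear form on which a maximal unipotent subgroup $N$ acts by a nondegenerate character $\psi$. For a principal series, one obtains it by integrating against $\psi$ over $N$ and continuing analytically in the spectral parameter. The continuation goes back to Jacquet \cite{Jac} and Schiffmann \cite{Sch}, and was proved for smooth vectors of general groups by Wallach \cite{Wal}. Casselman, Hecht and Mili\v{c}i\'c \cite{CHM} treated the functional as a distribution on the flag variety, to be extended from the open Schubert cell.

Miller and Schmid proposed to construct this extension for $\GL(r,\R)$ by integrating by parts in one variable at a time. They conjectured that suitable coordinates exist for each Weyl group element, and Kim \cite{Kim1,Kim2} proved their conjecture through the combinatorics of disjoint paths in a matrix. Our first aim is to decide what happens for other groups. It turns out that Kim's theorem extends unchanged to odd orthogonal groups, is false for all remaining types, and becomes true for every type after a small modification.

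The coordinates were also meant to be used for the Bessel functions of the Kuznetsov formula. These are formally defined by divergent integrals of Whittaker functions. Buttcane \cite{But1,But2} conjectured that they exist as integral kernels, are entire in the spectral parameter, and are given by an explicit oscillatory integral. He proved the first two statements for $\GL(4)$, and in all ranks for the Weyl element of the Voronoi formula, whose kernels were studied by Qi \cite{Qi}. Recently Kim \cite{Kim3} showed for $\GL(r)$ that the oscillatory integral converges in a certain region and continues to a neighborhood of the tempered parameters. He identified it with the kernel at tempered parameters, under the hypothesis that the kernel is given by the Whittaker integral. Our second aim is to prove the three statements without hypothesis, for all parameters and all real reductive groups.

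\subsection{Set-up and main results}
Let $G$ be a split connected reductive group over a field $F$ of characteristic $0$. Fix a pinning, and with it a model over $\Z$. We have a torus $T$, opposite Borel subgroups $TN$ and $B_-=TN_-$, simple roots $\alpha_i$, and the Weyl group $\Omega$ with longest element $w_0$. Let $x_i(t)$, $y_i(t)$, $\dot s_i$ be the images of
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
under the $i$-th homomorphism $\SL(2)\to G$. The $\dot s_i$ determine a representative $\dot w$ of each $w\in\Omega$. Let $\phi_i$ be the additive character of $N$ with $\phi_i(x_j(t))=\delta_{ij}t$. Put
\[
\Inv(w)=\{\gamma>0\mid w\gamma<0\},\qquad N^{w^{-1}}=N\cap w^{-1}N_-w .
\]
The group $N^{w^{-1}}$ is an affine space over $\Z$. We write $\Z[u]$ for its coordinate ring and $du$ for its volume form. The height of a coroot is $\hgt\gamma^\vee=\langle\rho,\gamma^\vee\rangle$.

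\begin{definition}\label{def:chart}
A Whittaker chart for $w$ is a birational map $R$, from the torus with coordinates $n_\gamma$, $\gamma\in\Inv(w)$, to $N^{w^{-1}}$, with the following properties.
\begin{enumerate}
\item[(i)] $R$ is regular and of maximal rank on the whole torus.
\item[(ii)] We have $\dot wR(n)=xb$ with $x\in N$ and $b\in B_-$, and there is a partition of $\Inv(w)$ into sets $B(i)$, possibly empty, such that $\phi_i(x)=\sum_{\gamma\in B(i)}1/n_\gamma$.
\item[(iii)] The $T$-component of $b$ is a constant times $\prod_\gamma\gamma^\vee(n_\gamma)^{-1}$.
\item[(iv)] The form $du$ pulls back to $\pm\prod_\gamma n_\gamma^{\hgt\gamma^\vee-1}\,dn_\gamma$.
\end{enumerate}
The chart is ordered if, in addition, there is a total order $\prec$ on $\Inv(w)$ such that
\begin{enumerate}
\item[(v)] $n_\gamma\,\partial/\partial n_\gamma$ maps $\Z[u]$ into $\Z[u][\,n_\delta^{\pm1}\mid\delta\prec\gamma\,]$ for every $\gamma$.
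\end{enumerate}
\end{definition}

For $\GL(r)$ these are the five properties in the main theorem of \cite{Kim2}. The constant in (iii) absorbs the signs by which $\dot w$ differs from a permutation matrix. Thus Kim's theorem provides an ordered Whittaker chart for each element of the symmetric group.

\begin{thm}\label{thm:class}
Suppose that the root system of $G$ is irreducible. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $w\in\Omega$ has an ordered Whittaker chart.
\item[(b)] The element $w_0$ has an ordered Whittaker chart.
\item[(c)] The root system is of type $A_r$ or $B_r$ (including $C_2=B_2$ and $D_3=A_3$).
\end{enumerate}
\end{thm}

The negative half excludes all birational maps, however they are constructed. The positive half is explicit. For example, for $w_0$ in $\SO(5)$ the element $x$ in (ii) is
\[
x_1\Bigl(\frac{z_1z_3}{z_2+z_3}\Bigr)\,x_2(z_2+z_3)\,x_1\Bigl(\frac{z_1z_2}{z_2+z_3}\Bigr)\,x_2(z_4),\qquad z_j=1/n_j,
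\]
where $\alpha_1$ is the long simple root. In type $A$ our argument proves the existence of ordered charts without using \cite{Kim1,Kim2}.

To state the version valid for all groups, fix a reduced word $w=s_{i_1}\cdots s_{i_d}$. The roots $\gamma_k=s_{i_d}\cdots s_{i_{k+1}}\alpha_{i_k}$ enumerate $\Inv(w)$, and we write $n_k=n_{\gamma_k}$. Let $k^-$ be the largest $j<k$ with $i_j=i_k$, or $0$ if there is no such $j$. Put $n_0=1$ and
\[
m_k=n_k/n_{k^-}.
\]
The $m_k$ are coordinates on the same torus, and $m_1,\dots,m_k$ generate the same group of monomials as $n_1,\dots,n_k$.

\begin{thm}\label{thm:all}
For every $G$, every $w$ and every reduced word of $w$, there is a Whittaker chart with $B(i)=\{\gamma_k\mid i_k=i\}$ which satisfies
\begin{enumerate}
\item[(v$'$)] $m_k\,\partial/\partial m_k$ maps $\Z[u]$ into $\Z[u][\,m_j^{\pm1}\mid j<k\,]$ for every $k$.
\end{enumerate}
More precisely, there are $\Delta_0=1,\Delta_1,\dots,\Delta_d\in\Z[u]$, with $\Delta_k$ a monomial in $m_1,\dots,m_k$, such that the chart is an isomorphism onto $\{\Delta_1\cdots\Delta_d\ne0\}$ and $\Delta_{k^-}\,m_k\,\partial/\partial m_k$ preserves $\Z[u]$. The factor $\Delta_{k^-}$ cannot be omitted when $k^-\ne0$.
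\end{thm}

The chart in this theorem is Lusztig's parametrization \cite{Lus} in reciprocal variables. Properties (i)--(iv) for it are essentially known: see \cite{BZ}, and \cite{GLO,McN} for applications to Whittaker integrals. We include their short proofs because we need the formulas. What we add is (v$'$) with its denominator, which also leads to the obstruction in Theorem~\ref{thm:class}.

The failure of (v) does not prevent integration by parts. We use a grading of $N$ in place of an order of the variables, and this applies to nonsplit groups as well. The terms in the next statement are defined in Section~\ref{sec:whit}, where a more precise version is given as Theorem~\ref{thm:bessel}.

\begin{thm}\label{thm:introbessel}
Let $G$ be the group of real points of a connected reductive group over $\R$. Let $g$ be a relevant element, and $U$ the associated unipotent radical. Let $\tau_\lambda$ be the Whittaker distribution of a principal series with arbitrary parameter $\lambda$, and $W$ the Whittaker function of a smooth vector. Then the integrals in
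\[
\mathcal I(g,\lambda)=\int_U\tau_\lambda(gu)\bpsi(u)\,du,\qquad
\int_UW(gut)\bpsi(u)\,du=\mathcal I(g,\lambda)W(t)\quad(t\in G)
\]
converge as smooth dyadic series whose $j$-th terms are $O(2^{-jm})$ for every $m$, and the second identity holds. The function $\mathcal I(g,\lambda)$ is entire in $\lambda$, and of polynomial growth when $\re\lambda$ is bounded.
\end{thm}

Section~\ref{sec:whit} treats Jacquet and Bessel integrals. Section~\ref{sec:formula} defines the chart of a reduced word, and Sections~\ref{sec:parts} and~\ref{sec:partv} prove Theorem~\ref{thm:all}. The two halves of Theorem~\ref{thm:class} occupy Sections~\ref{sec:AB} and~\ref{sec:other}. A lemma needed in Section~\ref{sec:whit} is proved in Section~\ref{sec:lemma}.

\section{Whittaker distributions on real reductive groups}\label{sec:whit}

In this section $G$ is the group of real points of any connected reductive group over $\R$. Let $G=KAN$ be an Iwasawa decomposition, and let $B_-=MAN_-$ be the minimal parabolic subgroup opposite to $MAN$. The height of restricted roots defines a grading $\fk g=\bigoplus_j\fk g_j$, with $\fk n=\bigoplus_{j>0}\fk g_j$ and $\fk b_-=\bigoplus_{j\le0}\fk g_j$. Let $\psi$ be a nondegenerate unitary character of $N$. This means that $d\psi=i\ell|_{\fk n}$, where $\ell$ is a real linear form on $\fk g$ which vanishes on $\fk g_j$ for $j\neq1$ and is nonzero on each simple root space.

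Fix a finite-dimensional unitary representation $(\sigma,V_\sigma)$ of $M$. For $\lambda\in\fk a_\C^*$, let $V_\lambda^\infty$ be the space of smooth functions $f:G\to V_\sigma$ such that
\[
f(gman_-)=a^{\rho+\lambda}\sigma(m)^{-1}f(g).
\]
The group acts by left translation $\pi$. Let $\|f\|_k$ be the $C^k$-norm of $f|_K$. \emph{In all estimates, $\re\lambda$ is restricted to a fixed but arbitrary bounded set.} The Iwasawa decomposition gives the usual bounds
\begin{equation}\label{eq:growth}
\begin{gathered}
|f(g)|\ll\|g\|^{c}\|f\|_0,\qquad \|\pi(Z)f\|_k\ll(1+|\lambda|)\|f\|_{k+1}\quad(Z\in\fk g),\\
\|\pi(g)f\|_k\ll(1+|\lambda|)^k\|g\|^{c_k}\|f\|_k,
\end{gathered}
\end{equation}
where $\|g\|$ is an algebraic norm on $G$. The Jacquet integral
\[
J_\lambda(f)=\int_N\psi(x)f(x)\,dx
\]
converges absolutely if $\re\lambda$ is strictly dominant.

\subsection{Dyadic integrals}
Let $P=LU$ be a standard parabolic subgroup and put $N_L=N\cap L$, so that $N=N_LU$. We identify $U$ with $N_L\backslash N$. The resulting right action $u\mapsto u*x$ of $N$ on $U$ preserves Haar measure. For $s>0$, let $\delta_s$ be the automorphism of $N$ which acts on $\fk g_j$ by $s^j$. Homogeneity will always refer to these dilations.

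Choose exponential coordinates on $U$ which are homogeneous, and a function $|u|$ which is homogeneous of degree $1$ and is smooth and positive away from the identity. For a multi-index $\alpha$, let $[\alpha]$ be the degree of $u^\alpha$. Let $S^m=S^m(U)$ be the Fr\'echet space of smooth functions $\theta$ for which the seminorms
\[
\sup_u\,(1+|u|)^{[\alpha]-m}\,|\partial^\alpha\theta(u)|
\]
are finite. Fix $\varphi\in C_c^\infty(U)$ equal to $1$ near the identity, and put
\[
\theta_0=\varphi,\qquad\theta_j=\varphi\circ\delta_{2^{-j}}-\varphi\circ\delta_{2^{1-j}}\quad(j\ge1).
\]
This is a partition of unity, and for each $m$ the functions $2^{jm}\theta_j$ are bounded in $S^m$.

\begin{definition}
A distribution $h$ on $U$, with values in a finite-dimensional space, is negligible at infinity if for every $m$ it is continuous on $C_c^\infty(U)$ for the topology of $S^m$. In this case $\langle h,\theta_j\rangle=O(2^{-jm})$ for every $m$, and we put
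\[
\int_U^*h\,du=\sum_{j\ge0}\langle h,\theta_j\rangle .
\]
\end{definition}

Suppose that the functions $\eta_\nu\in C_c^\infty(U)$ are bounded in $S^0$ and tend pointwise to a constant $c$. Then $\langle h,\eta_\nu\theta_j\rangle=O(2^{-j})$ uniformly in $\nu$, and $\eta_\nu\theta_j\to c\theta_j$ in $C_c^\infty(U)$. Hence
\begin{equation}\label{eq:cutoff}
\langle h,\eta_\nu\rangle\longrightarrow c\int_U^*h\,du .
\end{equation}
In particular, the value does not depend on $\varphi$. It is the Lebesgue integral when $h$ is integrable. Since $\delta_s(u)*x=\delta_s(u*\delta_{1/s}x)$, the translates of a bounded subset of $S^0$ by a compact subset of $N$ form a bounded set. So \eqref{eq:cutoff} also shows that $\int^*_U$ is invariant under the right action of $N$.

\subsection{Jacquet integrals for $\SL(2)$}
Identify $N$ with $\R$ and $\lambda$ with $\langle\lambda,\alpha^\vee\rangle$, and let $Y=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Then $\Ad(x^{-1})Y=\left(\begin{smallmatrix}-x&-x^2\\1&x\end{smallmatrix}\right)$, which gives
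\[
f'(x)=-\frac{\lambda+1}{x}\,f(x)+\frac1{x^2}\,(\pi(Y)f)(x).
\]
The vectors $f$ and $\pi(Y)f$ satisfy the same growth bound. Each integration by parts against $e^{2\pi ix}$ therefore gains a power of $|x|$, and $\psi f$ is negligible at infinity. The gain comes from the entry $-x^2$, which has higher degree than the others and vanishes only at the origin. We now generalize these two facts.

\subsection{Jacquet integrals in general}
Let $Y$ run over a graded basis of the opposite nilradical $\fk u_-$, with $Y\in\fk g_{-e_Y}$, and let $Z$ run over a graded basis of $\fk b_-$. For $u\in U$ write
\begin{equation}\label{eq:AdY}
\Ad(u^{-1})Y=Y_+(u)+\sum_Zc_{Y,Z}(u)Z,\qquad Y_+(u)\in\fk n .
\end{equation}
The $\fk g_j$-component of the left side is a homogeneous polynomial of degree $e_Y+j$. Thus $c_{Y,Z}$ has degree at most $e_Y$, whereas
\[
P_Y(u)=\ell(\Ad(u^{-1})Y)=\ell(Y_+(u))
\]
is homogeneous of degree $e_Y+1$.

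\begin{lem}\label{lem:zero}
The identity is the only common zero of the polynomials $P_Y$ on $U$.
\end{lem}

For split groups this is the classical fact that a regular nilpotent element has just one zero on a flag variety. Such homogeneous polynomials were used by Akyildiz and Carrell \cite{AC} to study cohomology rings. We give a proof for all real groups in Section~\ref{sec:lemma}. The lemma allows us to adapt the standard construction of oscillatory integrals \cite[Section 7.8]{Hor}.

Let $\mathsf L_Y\Phi(g)$ and $\mathsf R_Z\Phi(g)$ be the derivatives at $t=0$ of $\Phi(\exp(tY)g)$ and $\Phi(g\exp tZ)$. Let $\mathcal D$ be the finite set consisting of the identity operator, the $\mathsf L_Y$ and the $\mathsf R_Z$.

\begin{prop}\label{prop:ibp}
There are differential operators $T_D$ on $U$, for $D\in\mathcal D$, which map $S^m$ continuously to $S^{m-1}$ for every $m$ and have the following property. If $\Phi$ is smooth on $G$ and $\Phi(lg)=\psi(l)\Phi(g)$ for $l\in N_L$, then
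\begin{equation}\label{eq:ibp}
\int_U\Phi\,\bpsi\,\theta\,du=\sum_{D\in\mathcal D}\int_U(D\Phi)\,\bpsi\;T_D\theta\,du\qquad(\theta\in C_c^\infty(U)).
\end{equation}
\end{prop}

\begin{proof}
Define a vector field on $U$ by $\xi_Y\theta(u)=\frac{d}{dt}\theta(u*\exp tY_+(u))|_{t=0}$. The right action of $\fk g_j\subset\fk n$ is by polynomial vector fields which lower degrees by $j$. Hence $\xi_Y$ raises degrees by $e_Y$, and its transpose $\xi_Y^t$ maps $S^m$ to $S^{m+e_Y}$.

The function $h=\Phi\bpsi$ on $N$ is left $N_L$-invariant. By \eqref{eq:AdY}, on $U$ we have
\begin{equation}\label{eq:pde}
iP_Yh=\bpsi\,\mathsf L_Y\Phi-\sum_Zc_{Y,Z}\,\bpsi\,\mathsf R_Z\Phi-\xi_Yh .
\end{equation}
By Lemma~\ref{lem:zero}, the functions
\[
Q_Y=(1-\varphi)\,\frac{P_Y|u|^{-2e_Y-2}}{\sum_{Y'}P_{Y'}^2|u|^{-2e_{Y'}-2}}
\]
belong to $S^{-e_Y-1}$, and $1=\varphi+\sum_YQ_YP_Y$. Insert this in the left side of \eqref{eq:ibp} and use \eqref{eq:pde}. We obtain \eqref{eq:ibp} with
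\[
T_1\theta=\varphi\theta+i\sum_Y\xi_Y^t(Q_Y\theta),\qquad T_{\mathsf L_Y}\theta=-iQ_Y\theta,\qquad T_{\mathsf R_Z}\theta=i\sum_Yc_{Y,Z}Q_Y\theta .
\]
Each of these maps $S^m$ to $S^{m-1}$.
\end{proof}

\begin{thm}\label{thm:jacquet}
For every $m$ there are an integer $k$ and a continuous seminorm $q$ on $S^m(N)$ such that
\begin{equation}\label{eq:jacquet}
\Bigl|\int_N\psi f\theta\,dx\Bigr|\le(1+|\lambda|)^k\,\|f\|_k\,q(\theta)\qquad(f\in V_\lambda^\infty,\ \theta\in C_c^\infty(N)).
\end{equation}
Consequently $J_\lambda(f)=\int_N^*\psi f\,dx$ is the holomorphic continuation of the Jacquet integral to $\fk a_\C^*$, and $|J_\lambda(f)|\ll(1+|\lambda|)^k\|f\|_k$ for some $k$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:ibp} $k$ times, with $U=N$ and with $\bpsi$ in place of $\psi$. We have $\mathsf L_Yf=-\pi(Y)f$, and $\mathsf R_Z$ multiplies $f$ by an endomorphism of $V_\sigma$ which is affine in $\lambda$. So \eqref{eq:growth} gives
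\[
|D_1\cdots D_kf(x)|\ll_k(1+|\lambda|)^k\|f\|_k(1+|x|)^{c'}\qquad(D_j\in\mathcal D),
\]
with $c'$ independent of $k$. These functions are integrated against elements of $S^{m-k}$ which depend continuously on $\theta\in S^m$. For large $k$ this proves \eqref{eq:jacquet}.

With $f|_K$ fixed, the terms of the dyadic series are entire in $\lambda$, and the series converges locally uniformly. It equals the Jacquet integral wherever the latter converges absolutely.
\end{proof}

The continuation itself is known \cite{Wal}; what we need below is \eqref{eq:jacquet}. The identity $J_\lambda(\pi(x)f)=\psi(x)J_\lambda(f)$ for $x\in N$ extends to all $\lambda$ by analyticity. Hence $W_f(g)=J_\lambda(\pi(g)f)$ satisfies $W_f(xg)=\psi(x)W_f(g)$. By \eqref{eq:growth}, there are $k_0$ and $c_0$ such that
\begin{equation}\label{eq:Wgrowth}
|W_f(g)|\ll(1+|\lambda|)^{k_0}\|f\|_{k_0}\|g\|^{c_0}.
\end{equation}
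The functional $J_\lambda$ is the invariant pairing over $G/B_-$ with a distribution $\tau_\lambda$ on $G$, with values in $\operatorname{End}V_\sigma$. This is the \emph{Whittaker distribution}. On the open cell it is the function
\[
\tau_\lambda(xman_-)=\psi(x)\,a^{\rho-\lambda}\sigma(m).
\]
Let $\theta^N_i$ be the dyadic partition of $N$, and let $\tau_{\lambda,i}$ be this function multiplied by $\theta_i^N(x)$ and extended by zero. Each $\tau_{\lambda,i}$ is smooth on $G$, and $\tau_\lambda=\sum_i\tau_{\lambda,i}$ by Theorem~\ref{thm:jacquet}.

We quote one result from representation theory.

\begin{thm}[{\cite[Theorem 15.4.1]{Wal}}]\label{thm:wallach}
Let $\lambda\in\fk a_\C^*$. Every continuous linear form $\beta$ on $V_\lambda^\infty$ such that $\beta\circ\pi(x)=\psi(x)\beta$ for all $x\in N$ is the composite of $J_\lambda$ with a linear form on $V_\sigma$.
\end{thm}

\subsection{Application: Bessel functions}
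An element $g$ of the normalizer of $A$ is \emph{relevant}, with associated parabolic subgroup $P=LU$, if
\[
g^{-1}Ng=N_LU_-\qquad\text{and}\qquad\psi(glg^{-1})=\psi(l)\quad(l\in N_L).
\]
Then $gz$ is also relevant for every $z$ in the subgroup $A_L$ of $A$ which centralizes $L$. The distribution $\tau_\lambda(gx)\bpsi(x)$ on $N$ is left $N_L$-invariant. It therefore defines a distribution $h_{g,\lambda}$ on $U$, which we also write as $\tau_\lambda(gu)\bpsi(u)$.

\begin{thm}\label{thm:bessel}
Let $g$ be relevant, $\lambda\in\fk a_\C^*$ and $f\in V_\lambda^\infty$.
\begin{enumerate}
\item[(i)] For every $m$ there are $k$ and a continuous seminorm $q$ on $S^m(U)$ such that, for $\theta\in C_c^\infty(U)$,
\[
\Bigl|\int_UW_f(gu)\bpsi(u)\theta(u)\,du\Bigr|\le(1+|\lambda|)^k\|f\|_k\,q(\theta),\qquad
|\langle h_{g,\lambda},\theta\rangle|\le(1+|\lambda|)^kq(\theta).
\]
\item[(ii)] The function $\mathcal I(g,\lambda)=\int_U^*h_{g,\lambda}\,du$ is entire in $\lambda$, and of polynomial growth when $\re\lambda$ is bounded. It is the iterated sum of ordinary integrals
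\begin{equation}\label{eq:double}
\mathcal I(g,\lambda)=\sum_{j\ge0}\sum_{i\ge0}\int_U\tau_{\lambda,i}(gu)\,\bpsi(u)\,\theta_j(u)\,du .
\end{equation}
\item[(iii)] For all $t\in G$,
\begin{equation}\label{eq:kernel}
\int_U^*W_f(gut)\,\bpsi(u)\,du=\mathcal I(g,\lambda)\,W_f(t).
\end{equation}
\item[(iv)] The function $z\mapsto\mathcal I(gz,\lambda)$ is smooth on $A_L$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $\Phi_f(x)=W_f(gx)$. Since $g$ is relevant, $\Phi_f$ satisfies the hypothesis of Proposition~\ref{prop:ibp}. Moreover $\Ad(g)Y\in\fk n$, so that
\[
\mathsf L_Y\Phi_f=i\ell(\Ad(g)Y)\,\Phi_f,\qquad\mathsf R_Z\Phi_f=\Phi_{\pi(Z)f}.
\]
We may therefore iterate \eqref{eq:ibp}. The exponent $c_0$ in \eqref{eq:Wgrowth} is the same for all vectors, and the first estimate follows exactly as \eqref{eq:jacquet} did.

For the second, fix $\eta\in C_c^\infty(N_L)$ with integral $1$. For $v\in V_\sigma$ we have $\langle h_{g,\lambda},\theta\rangle v=W_{f_1}(g)$, where $f_1\in V_\lambda^\infty$ is supported in the open cell and
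\begin{equation}\label{eq:f1}
f_1(lu)=\eta(l)\,\theta(u)\,\bpsi(lu)\,v\qquad(l\in N_L,\ u\in U).
\end{equation}
On restrictions to $N$, the algebra $\fk g$ acts by first order operators whose coefficients are polynomial on $N$ and affine in $\lambda$. Also, the Iwasawa components of $x\in N$ are polynomially bounded. Thus \eqref{eq:Wgrowth} gives the second estimate for one sufficiently negative value of $m$.

Now let $\Phi(x)=\tau_\lambda(gx)$. On the open set $N_LUB_-$, this is a smooth function of $(l,b)\in N_L\times B_-$ with values in distributions on $U$. The differential identity \eqref{eq:pde}, and hence \eqref{eq:ibp}, remains valid for it. Each $D\in\mathcal D$ multiplies $\Phi$ on the right by an endomorphism $c_D(\lambda)$ which is affine in $\lambda$. Therefore
\[
\langle h_{g,\lambda},\theta\rangle=\sum_{D}\langle h_{g,\lambda},T_D\theta\rangle\,c_D(\lambda),
\]
and the estimate for $m-1$ implies the estimate for $m$.

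(ii) Each $\langle h_{g,\lambda},\theta_j\rangle$ is entire by \eqref{eq:f1} and Theorem~\ref{thm:jacquet}. So the first assertion follows from (i). For \eqref{eq:double}, fix $\lambda$ and $\theta=\theta_j$, and put
\[
H_i(l)=\int_U\tau_{\lambda,i}(glu)\,\bpsi(lu)\,\theta(u)\,du\qquad(l\in N_L).
\]
As a distribution on $N_L$, the sum $\sum_iH_i$ is the constant $\langle h_{g,\lambda},\theta\rangle$. Applying a right-invariant differential operator $X$ to $H_i$ only replaces $\theta_i^N$ by a right-invariant derivative, which is again $O(2^{-i})$ in $S^1(N)$. Apply \eqref{eq:jacquet} with $m=1$ to $\pi(g)f_1$, now allowing any $\eta$ supported in a fixed compact set. This gives
\[
\int_{N_L}(XH_i)\,\eta\,dl\ll_X2^{-i}\|\eta\|_{C^k},
\]
with $k$ independent of $X$. By the Sobolev embedding theorem, $H_i=O(2^{-i})$ locally uniformly. We may therefore evaluate $\sum_iH_i$ at $l=1$, which proves \eqref{eq:double}.

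(iii) Replacing $f$ by $\pi(t)f$, we may take $t=1$. Let $\beta(f)$ be the left side of \eqref{eq:kernel}. It is continuous in $f$ by (i), and $\beta(\pi(x)f)=\psi(x)\beta(f)$ by the right invariance of $\int_U^*$. By Theorem~\ref{thm:wallach}, $\beta=\mathcal K\circ J_\lambda$ for some $\mathcal K\in\operatorname{End}V_\sigma$.

To find $\mathcal K$, take $f$ with $f|_N$ compactly supported, and put $\varphi_\nu=\varphi\circ\delta_{2^{-\nu}}$. In the sense of distributions, $W_f(gu)=\int_N\tau_\lambda(gux)f(x)\,dx$. Hence
\[
\int_UW_f(gu)\bpsi(u)\varphi_\nu(u)\,du=\langle h_{g,\lambda},\eta_\nu\rangle,\qquad
\eta_\nu(u)=\int_N\varphi_\nu(u*x^{-1})\,\psi(x)f(x)\,dx .
\]
The $V_\sigma$-valued functions $\eta_\nu$ have compact support, are bounded in $S^0$, and tend pointwise to $J_\lambda(f)$. By \eqref{eq:cutoff}, $\beta(f)=\mathcal I(g,\lambda)J_\lambda(f)$. These vectors $J_\lambda(f)$ fill $V_\sigma$, so $\mathcal K=\mathcal I(g,\lambda)$.

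(iv) The estimates in (i) hold locally uniformly for $gz$ in place of $g$. Any derivative of $W_f(gzu)$ with respect to $z$ is a finite sum of polynomials in $u$ times functions $W_{f'}(gzu)$. Thus the series in \eqref{eq:kernel} may be differentiated term by term. Since $J_\lambda$ is onto, $\mathcal I(gz,\lambda)$ is smooth.
\end{proof}

The first estimate in (i) is an archimedean counterpart of the stabilization of $p$-adic Bessel integrals, due to Baruch \cite{Bar} and to Lapid and Mao \cite{LM}.

\begin{cor}\label{cor:interchange}
Let $f_\lambda\in V_\lambda^\infty$ have a fixed restriction to $K$. Let $\nu$ be a complex measure on $\fk a_\C^*$, supported where $\re\lambda$ is bounded, with $\int(1+|\lambda|)^k\,d|\nu|<\infty$ for all $k$. Put $\Psi=\int W_{f_\lambda}\,d\nu(\lambda)$. For relevant $g$ and $t\in G$,
\[
\int_U^*\Psi(gut)\,\bpsi(u)\,du=\int\mathcal I(g,\lambda)\,W_{f_\lambda}(t)\,d\nu(\lambda).
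\]
The left side is the Lebesgue integral whenever that converges absolutely.
\end{cor}

\begin{proof}
By part (i) of the theorem and \eqref{eq:growth}, the dyadic sum may be exchanged with the integral over $\lambda$. Then apply \eqref{eq:kernel}.
\end{proof}

We compare this with Buttcane's conjectures, in the form given in \cite[Section 1.4]{But2} and \cite[Section 2.2]{Kim3}. For $\GL(r,\R)$ the relevant elements are the products $g=yw$ occurring in the Kuznetsov formula. Here $w$ is block antidiagonal with identity blocks, $y$ is diagonal and satisfies the compatibility condition, and $U$ is the group called $\overline U_w$ there. The substitution $x\mapsto w_0x^{-1}$ identifies his principal series of parameter $(\mu,\delta)$ with ours for $\lambda=-w_0\mu$ and $\sigma=w_0\delta$. By Corollary~\ref{cor:interchange} and Theorem~\ref{thm:bessel}, the kernel $K_w(y,\mu,\delta)$ exists, is smooth in $y$ and polynomially bounded in $\mu$, and is the same entire function of $\mu$ at all weights. These are the Interchange of Integrals and Analytic Continuation Conjectures.

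Furthermore, \eqref{eq:double} is his direct integral at the parameter $(w_0\mu,w_0\delta)$. For generic $\mu$, the principal series with parameters $(\mu,\delta)$ and $(w_0\mu,w_0\delta)$ are isomorphic, and so have the same Whittaker functions. By \eqref{eq:kernel} and continuity, the direct integral takes the same value at these two parameters for all $\mu$. This proves the Direct Integral Representation Conjecture, with the integral understood as in \eqref{eq:double}.

Our partition of unity is adapted to the dilations $\delta_s$. We make no claim about the particular coordinates in the strong form of Buttcane's conjecture, or about the sharp truncations and Mellin--Barnes integrals of \cite{Kim3}.

Finally, let $G$ be split, $\sigma$ a character, $g=y\dot w$ with $y\in T$, and $\psi=e(\sum_i\phi_i)$, where $e(z)=e^{2\pi iz}$. In the chart of Theorem~\ref{thm:all}, the integrand $\tau_\lambda(gu)\bpsi(u)\,du$ takes the form
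\[
\tau_\lambda(y)\;e\Bigl(\sum_k\frac{\alpha_{i_k}(y)}{n_k}-\sum_i\phi_i(R(n))\Bigr)\prod_k|n_k|^{\langle\lambda,\gamma_k^\vee\rangle-1}\,\sigma\bigl(\gamma_k^\vee(\sgn n_k)\bigr)\,dn_k ,
\]
whose phase is a Laurent polynomial.

\section{Formula for the birational map}\label{sec:formula}

We return to the notation of the introduction and fix a reduced word $w=s_{i_1}\cdots s_{i_d}$. All the group elements below come from the simply connected cover of the derived group. So, through Section~\ref{sec:partv}, we assume that $G$ is semisimple and simply connected. Let $\omega_i$ and $\omega_i^\vee$ be the fundamental weights and coweights. For any coweight $\mu$, a telescoping sum gives
\begin{equation}\label{eq:telescope}
\mu-w^{-1}\mu=\sum_k\langle\alpha_{i_k},\mu\rangle\,\gamma_k^\vee .
\end{equation}

\subsection{Notation}
Multiplying matrices in $\SL(2)$, we find
\begin{equation}\label{eq:sl2}
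y_i(c)\,\dot s_i=\dot s_i\,x_i(-c)=x_i(1/c)\,y_i(-c)\,\alpha_i^\vee(c)^{-1}.
\end{equation}
For $0\le k\le d$ put
\[
\Pi_k=y_{i_1}(u_1)\dot s_{i_1}\cdots y_{i_k}(u_k)\dot s_{i_k},\qquad X_k=x_{i_1}(1/n_1)\cdots x_{i_k}(1/n_k).
\]
By the first equality in \eqref{eq:sl2}, $\dot w^{-1}\Pi_d$ is the product of elements of the root subgroups of $\gamma_1,\dots,\gamma_d$, with parameters $\pm u_1,\dots,\pm u_d$. Hence the $u_k$ are coordinates on $N^{w^{-1}}\cong B_-wB_-/B_-$. We have $\Z[u]=\Z[u_1,\dots,u_d]$ and $du=\pm\,du_1\wedge\dots\wedge du_d$.

\subsection{The recursion}
Let $\Lambda_k=\Z[n_1^{\pm1},\dots,n_k^{\pm1}]$. We define $u_k\in\Lambda_k$ and $b_k\in B_-(\Lambda_k)$, beginning with $b_0=1$, so that
\begin{equation}\label{eq:PiX}
\Pi_k=X_kb_k .
\end{equation}
Let $h_k$ denote the $T$-component of $b_k$. Given $b_{k-1}$, put $i=i_k$ and write $b_{k-1}=h_{k-1}y_i(c_k)v$. Here $c_k\in\Lambda_{k-1}$, and $v$ lies in the product $N_-^{(i)}$ of the negative root subgroups other than that of $-\alpha_i$. Define
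\begin{equation}\label{eq:uk}
u_k=\alpha_i(h_{k-1})\,n_k-c_k .
\end{equation}
The element $y_i(u_k)\dot s_i$ normalizes $N_-^{(i)}$. So for some $v'\in N_-^{(i)}(\Lambda_k)$ we have, by \eqref{eq:sl2},
\[
b_{k-1}\,y_i(u_k)\dot s_i=y_i(n_k)\dot s_i\,s_i(h_{k-1})\,v'=x_i(1/n_k)\cdot y_i(-n_k)\,\alpha_i^\vee(n_k)^{-1}s_i(h_{k-1})\,v' .
\]
Take $b_k$ to be the factor after $x_i(1/n_k)$. Then \eqref{eq:PiX} holds, and
\begin{equation}\label{eq:hk}
h_k=\alpha_{i_k}^\vee(n_k)^{-1}\,s_{i_k}(h_{k-1}).
\end{equation}
The chart of the reduced word is $R(n)=(u_1,\dots,u_d)$.

\section{Parts (\textnormal{i})--(\textnormal{iv}) of Theorem~\ref{thm:all}}\label{sec:parts}

By \eqref{eq:PiX}, we have $\dot wR(n)=X_db_d$. Since $\phi_i(X_d)=\sum_{i_k=i}1/n_k$, part (ii) holds. Iterating \eqref{eq:hk} gives $h_d=\prod_k\gamma_k^\vee(n_k)^{-1}$, which is part (iii).

Let $\Delta^{(i)}$ be the regular function on $G$, defined over $\Z$, such that
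\[
\Delta^{(i)}(xhy)=\omega_i(h)^{-1}\qquad(x\in N,\ h\in T,\ y\in N_-).
\]
It is a matrix coefficient of the representation of lowest weight $-\omega_i$, and it vanishes on $N\dot s_iB_-$. The open cell $NB_-$ is the set where no $\Delta^{(i)}$ vanishes. Define
\[
\Delta_k=\Delta^{(i_k)}(\Pi_k)=\omega_{i_k}(h_k)^{-1}\in\Z[u_1,\dots,u_k].
\]
By \eqref{eq:hk}, we have $\omega_i(h_k)=\omega_i(h_{k-1})$ for $i\ne i_k$. Consequently
\begin{equation}\label{eq:Delta}
\Delta_{k^-}=\Delta^{(i_k)}(\Pi_{k-1}),\qquad\Delta_k=n_k\,\alpha_{i_k}(h_{k-1})\,\Delta_{k^-}.
\end{equation}
So $\Delta_k$ is $n_k$ times a Laurent monomial in $n_1,\dots,n_{k-1}$. Each $n_k$ is therefore a Laurent monomial in $\Delta_1,\dots,\Delta_k$, and
\begin{equation}\label{eq:ring}
\Lambda_d=\Z[u][(\Delta_1\cdots\Delta_d)^{-1}].
\end{equation}
Thus $R$ is an isomorphism onto $\{\Delta_1\cdots\Delta_d\neq0\}$. This proves part (i).

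By \eqref{eq:uk}, the Jacobian matrix of $R$ is triangular, with determinant $\prod_k\alpha_{i_k}(h_{k-1})$. Since $s_i\rho=\rho-\alpha_i$, formula \eqref{eq:hk} gives $n_k\alpha_{i_k}(h_{k-1})=\rho(h_{k-1})/\rho(h_k)$. The determinant is therefore
\[
\rho(h_d)^{-1}\prod_kn_k^{-1}=\prod_kn_k^{\hgt\gamma_k^\vee-1}.
\]
This proves part (iv).

\section{Part (\textnormal{v}$'$) of Theorem~\ref{thm:all}}\label{sec:partv}

Since $n_j$ is the product of the $m_k$ with $k\le j$ and $i_k=i_j$, we have
\[
E_k:=m_k\frac{\partial}{\partial m_k}=\sum_{j\ge k,\ i_j=i_k}n_j\frac{\partial}{\partial n_j}.
\]
The next two lemmas complete the proof of Theorem~\ref{thm:all}. In both proofs we write $i=i_k$ and $p=k^-$.

\begin{lem}\label{lem:regular}
The derivation $\Delta_{k^-}E_k$ preserves $\Z[u]$.
\end{lem}

\begin{proof}
Write $X_d=X_pX'$ and $\Pi_d=\Pi_p\Pi'$. Then $\Pi'B_-=b_p^{-1}X'B_-$ by \eqref{eq:PiX}. The flow of $E_k$ fixes $u_1,\dots,u_p$ and $b_p$, and rescales all the parameters of the letter $i$ in $X'$. It thus moves the point $X'B_-$ as the element $-\omega_i^\vee$ of the Lie algebra of $T$ does. Hence it moves $\Pi'B_-$ as $-Z$ does, where
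\[
Z=\Ad(b_p^{-1})\,\omega_i^\vee\in\fk b_- .
\]
The point $\Pi'B_-$ runs over a $B_-$-orbit which is an affine space with coordinates $u_{p+1},\dots,u_d$. On this orbit $\fk b_-$ acts by polynomial vector fields.

We claim that $\Delta_pZ$ has coefficients in $\Q[u]$. This is clear if $p=0$. Otherwise, let $\kappa$ be the Killing form. The differential of $\Delta^{(i)}$ at the identity is $c\,\kappa(\omega_i^\vee,\cdot)$ for some $c\in\Q^\times$. Since $\Pi_p=X_pb_p$, for every $Y\in\fk g$ we get
\[
\frac{d}{dt}\Delta^{(i)}(\Pi_p\exp tY)\Big|_{t=0}=c\,\Delta_p\,\kappa(\omega_i^\vee,\Ad(b_p)Y)=c\,\kappa(\Delta_pZ,Y).
\]
The left side is a polynomial in $u_1,\dots,u_p$, which proves the claim.

It follows that $\Delta_pE_k$ maps $\Z[u]$ into $\Q[u]\cap\Lambda_d$. The $\Delta_j$ are primitive polynomials, because they are units in $\Lambda_d$. By \eqref{eq:ring} and Gauss's lemma, $\Q[u]\cap\Lambda_d=\Z[u]$.
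\end{proof}

\begin{lem}\label{lem:pole}
We have $E_ku_j=0$ for $j<k$, and $E_ku_k=\Delta_k/\Delta_{k^-}$. If $k^-\ne0$, then $E_ku_k\notin F[u]$.
\end{lem}

\begin{proof}
The two formulas follow from \eqref{eq:uk} and \eqref{eq:Delta}. Suppose that $p\neq0$, and consider
\[
g=x_{i_1}(1)\cdots x_{i_{p-1}}(1)\;\dot s_i\;x_{i_{p+1}}(1)\cdots x_{i_{k-1}}(1).
\]
None of $i_{p+1},\dots,i_{k-1}$ equals $i$, so $g\in N\dot s_i$. On the other hand, $x_j(1)\in B_-s_jB_-$ and the word is reduced, so $g\in B_-s_{i_1}\cdots s_{i_{k-1}}B_-$. Hence there are values of $u_1,\dots,u_{k-1}$ for which $\Pi_{k-1}\in N\dot s_iB_-$. At such a point $\Delta_p=0$ by \eqref{eq:Delta}. However, $\Pi_k\in N\dot s_iB_-\dot s_i\subset NB_-$, so $\Delta_k\ne0$. Therefore $\Delta_p$ does not divide $\Delta_k$.
\end{proof}

\section{Theorem~\ref{thm:class}, case 1: Types $A$ and $B$}\label{sec:AB}

We prove that (c) implies (a). The existence of an ordered chart depends only on the root system, so we take $G=\SO(2r+1)$. Type $A_{r-1}$ is included, as the case where $w$ belongs to the Weyl group of the Levi subgroup $\GL(r)$. The idea is to write the point $xB_-$ in a second way, as a product in which each variable occurs once, inside a cocharacter. The order of the factors will be the order in (v).

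\subsection{Further notation}
The simple roots are $\alpha_k=\ep_k-\ep_{k+1}$ for $k<r$, and $\alpha_r=\ep_r$. Let $\ep_1^\vee,\dots,\ep_r^\vee$ be the basis of cocharacters dual to $\ep_1,\dots,\ep_r$. Note that the coroot of the short root $\ep_k$ is $2\ep_k^\vee$.

Let $Q_k\subset B_-$ be generated by the image of $\ep_k^\vee$ and by the root subgroups of $-\ep_k$ and $-\ep_k\pm\ep_l$ with $l>k$. Put $Q_{r+1}=1$. The group $Q_k$ contains $y_k(c)$, is normalized by $x_l(c)$ for $l>k$, and satisfies
\begin{equation}\label{eq:Q}
Q_{k+1}\dot s_k\subset\dot s_kQ_k .
\end{equation}
We use repeatedly that $x_j(c)$ and $y_l(c')$ commute for $j\ne l$.

Let $\mathcal W_k$ be the set of final segments, including the empty one, of the reduced word $s_ks_{k+1}\cdots s_r\cdots s_{k+1}s_k$, and put $\mathcal W_{r+1}=\{1\}$. The longest element of $\mathcal W_k$ is the reflection in $\ep_k$. The elements of $\mathcal W_k$ are the shortest coset representatives for $\langle s_k,\dots,s_r\rangle/\langle s_{k+1},\dots,s_r\rangle$. Hence each $w$ has a factorization
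\begin{equation}\label{eq:blocks}
w=v_1v_2\cdots v_r,\qquad v_k\in\mathcal W_k,
\end{equation}
in which the lengths add. For $v=s_{i_1}\cdots s_{i_p}\in\mathcal W_k$, with inversions $\gamma_1,\dots,\gamma_p$ numbered as in the introduction, put
\[
g=x_{i_1}(t_1)\cdots x_{i_p}(t_p),\qquad\wt(t)=\prod_j\gamma_j^\vee(t_j).
\]

\subsection{A single factor}

\begin{prop}\label{prop:block}
Let $v\in\mathcal W_k$ have length $p\ge1$. There are a birational substitution $t=t(z_1,\dots,z_p)$ over $\Q$ and a product
\[
\Gamma=\mu_1(z_1)y_{l_1}(1)\,\mu_2(z_2)y_{l_2}(1)\cdots\mu_p(z_p)y_{l_p}(1),
\]
with $l_j\ge k$, $\mu_1=\ep_k^\vee$, and $\mu_j\in\{\pm\ep_l^\vee\mid l>k\}$ for $j>1$, such that the following hold over $\Q(z)$.
\begin{enumerate}
\item[(1)] $\phi_k(g)=z_1$, and the $\phi_l(g)$ with $l>k$ are the sums of the parts of a partition of $\{z_2,\dots,z_p\}$.
\item[(2)] $\wt(t)=\prod_j\beta_j^\vee(z_j)$ for an enumeration $\beta_1,\dots,\beta_p$ of $\Inv(v)$. If $v$ is the longest element of $\mathcal W_k$, then $\beta_1=\ep_k$.
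\item[(3)] $\bigwedge_jd\log t_j=\pm\bigwedge_jd\log z_j$.
\item[(4)] $\Gamma\dot v\in gQ_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We use descending induction on $k$. Write $\equiv$ for equality modulo $Q_k$ on the right. Either $v=v's_k$ with $v'\in\mathcal W_{k+1}$, or else $k<r$ and $v=s_kv's_k$ with $v'$ the longest element of $\mathcal W_{k+1}$. Let $z',t',g',\Gamma'$ be the data attached to $v'$, where $g'=\Gamma'=1$ if $v'=1$. By induction and \eqref{eq:Q},
\begin{equation}\label{eq:ind}
\Gamma'\dot v'\dot s_k\equiv g'\dot s_k .
\end{equation}
Note that $g'$ commutes with $y_k(c)$ and with $\ep_k^\vee(c)$.

Suppose first that $v=v's_k$. Take
\[
z=(a,z'),\qquad t=(t',a),\qquad\Gamma=\ep_k^\vee(a)y_k(1)\Gamma'.
\]
Then (1), (2) and (3) are immediate, with $\beta_1=\alpha_k$. The last assertion of (2) applies only when $k=r$, and then $\alpha_k=\ep_k$. By \eqref{eq:ind} and \eqref{eq:sl2},
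\[
\Gamma\dot v\equiv g'\,\ep_k^\vee(a)\,y_k(1)\dot s_k\equiv g'\,\ep_k^\vee(a)\,x_k(1)\equiv g'x_k(a)=g .
\]

Now suppose that $v=s_kv's_k$. Take
\[
z=(a,z',b),\qquad\Gamma=\ep_k^\vee(a)y_k(1)\;\Gamma'\;\ep_{k+1}^\vee(b)^{-1}y_k(1),
\]
and put $q=b/z_1'$, $c=1/(1+q)$ and $h=\alpha_k^\vee(c)$. Define $t$ by
\begin{equation}\label{eq:sub}
g=x_k(aqc)\;hg'h^{-1}\;x_k(ac).
\end{equation}
Since $\langle\alpha_{k+1},\alpha_k^\vee\rangle=-1$, conjugation by $h$ multiplies the parameters of the letter $k+1$ in $g'$ by $1/c$ and fixes the others. From $t$ we recover $a=t_1+t_p$ and $q=t_1/t_p$, then $t'$ and $z'$, and finally $b$. So the substitution is birational.

We have $\phi_k(g)=a$ and $\phi_{k+1}(g)=z_1'/c=z_1'+b$, and the other $\phi_l$ are unchanged. This proves (1). Next, $d\log t_1\wedge d\log t_p=d\log q\wedge d\log a$. Modulo $dq$, the middle parameters contribute $\pm\bigwedge_j d\log z_j'$. Since $d\log q=d\log b-d\log z_1'$, we obtain (3).

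The first and last inversions of $v$ are $\ep_k+\ep_{k+1}$ and $\ep_k-\ep_{k+1}$, and the others form the set $s_k\Inv(v')$. By \eqref{eq:telescope}, applied to $v'$ and $\mu=\ep_{k+1}^\vee$, conjugation by $h$ multiplies $\wt(t')$ by $\ep_{k+1}^\vee(c)^{-2}$. Therefore
\begin{align*}
\wt(t)&=(\ep_k^\vee+\ep_{k+1}^\vee)(aqc)\cdot(\ep_k^\vee-\ep_{k+1}^\vee)(ac)\cdot\ep_k^\vee(c)^{-2}\cdot s_k\wt(t')\\
&=(2\ep_k^\vee)(a)\cdot(\ep_k^\vee+\ep_{k+1}^\vee)(b/z_1')\cdot s_k\wt(t').
\end{align*}
By induction, $z_1'$ occurs in $s_k\wt(t')$ with the coroot $2\ep_k^\vee$. In $\wt(t)$, the variables $a$, $z_1'$ and $b$ therefore carry the coroots of $\ep_k$, $\ep_k-\ep_{k+1}$ and $\ep_k+\ep_{k+1}$, respectively. The other variables carry the coroots of the remaining inversions. This proves (2).

It remains to prove (4). By \eqref{eq:sl2},
\[
\ep_{k+1}^\vee(b)^{-1}y_k(1)\dot s_k=x_k(b)\cdot\ep_{k+1}^\vee(b)^{-1}y_k(-1).
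\]
The element $(v's_k)^{-1}$ sends $\ep_{k+1}^\vee$ to $-\ep_k^\vee$, and $-\alpha_k$ to $-\ep_k-\ep_{k+1}$. So the factor after $x_k(b)$ lands in $Q_k$ when it is moved to the right of $\dot v'\dot s_k$. The shape of $\Gamma'$ gives $\Gamma'x_k(b)=x_k(q)\Gamma'$. Together with \eqref{eq:ind}, this yields
\[
\Gamma\dot v\equiv\ep_k^\vee(a)\,y_k(1)x_k(q)\,g'\dot s_k .
\]
In $\SL(2)$ we have $y_k(1)x_k(q)=x_k(qc)\,h\,y_k(c)$. Moving $y_k(c)$ past $g'$ and using \eqref{eq:sl2} once more, we get
\begin{align*}
\Gamma\dot v&\equiv\ep_k^\vee(a)\,x_k(qc)\,h\,g'\,x_k(1/c)\,y_k(-c)\,h^{-1}\\
&\equiv\ep_k^\vee(a)\,x_k(qc)\,hg'h^{-1}\,x_k(c)\equiv g .\qedhere
\end{align*}
\end{proof}

For $k=r-1$, the substitution \eqref{eq:sub} has the shape of Lusztig's transition map in type $A_2$ \cite{Lus}, although it is used here in type $B_2$. Modified factorization coordinates for odd orthogonal groups also occur in \cite{GLO}, where they serve to produce integrals of Givental type.

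\subsection{The ordered chart}
Apply Proposition~\ref{prop:block} to the factors in \eqref{eq:blocks}. Call the results $g_k$ and $\Gamma_k$, with $g_k=\Gamma_k=1$ if $v_k=1$. The product $x=g_1\cdots g_r$ is the element $X_d$ of Section~\ref{sec:formula} for the concatenated word, whose variables are the $1/t_j$. Take the $1/z_j$ as new variables, indexed by $\Inv(w)$ through (2) and the decomposition
\[
\Inv(w)=\bigsqcup_k(v_{k+1}\cdots v_r)^{-1}\Inv(v_k).
\]
This gives a new birational map $R$. By (1) and (2), properties (ii) and (iii) hold for $R$ as identities of rational functions. So does (iv): by (2), the monomial $\prod_\gamma n_\gamma^{\hgt\gamma^\vee}$ is the same in both systems up to sign, and by (3) so is $\bigwedge_\gamma d\log n_\gamma$.

The group $Q_k$ lies in $B_-$ and is normalized by $g_{k+1},\dots,g_r$. Hence (4) gives
\begin{equation}\label{eq:word}
\dot wR(n)B_-=xB_-=\Gamma_1\dot v_1\,\Gamma_2\dot v_2\cdots\Gamma_r\dot v_r\,B_- .
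\end{equation}
The right side is defined on the whole torus. It lies in $B_-wB_-/B_-$, because $\Gamma_k\in B_-$ and the lengths add. So $R$ is regular on the torus, and it has maximal rank there by (iv). By (iii), no $\Delta^{(i)}(\dot wR(n))$ vanishes on the torus, so the decomposition in (ii) exists everywhere. Thus $R$ is a Whittaker chart.

Order the variables by their positions in \eqref{eq:word}, increasing from left to right. A variable $z=1/n_\gamma$ occurs in just one factor $\mu(z)$. Let $\Gamma_{<}$ be the product of the factors to its left. Then $n_\gamma\,\partial/\partial n_\gamma$ moves the point \eqref{eq:word} as the Lie algebra element
\[
-\Ad(\Gamma_<)\mu\in\fk g_\Z\otimes\Z[\,n_\delta^{\pm1}\mid\delta\prec\gamma\,]
\]
does. Each element of $\fk g_\Z$ acts on the open subscheme $\dot wNB_-/B_-\cong N$ of the flag scheme by a derivation of $\Z[N]$. Lift an element of $\Z[u]$ to $\Z[N]$, apply these derivations, and restrict to $N^{w^{-1}}$. The result lies in $\Z[u][\,n_\delta^{\pm1}\mid\delta\prec\gamma\,]$. This proves (v), so (c) implies (a).

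\section{Theorem~\ref{thm:class}, case 2: The other types}\label{sec:other}

Clearly (a) implies (b). To show that (b) implies (c), we compare an arbitrary ordered chart with the chart of a reduced word. The next lemma is a form of the known fact that the toric valuations of a torus are determined by its invariant volume form.

\begin{lem}\label{lem:rigid}
Suppose that $F(n_1,\dots,n_d)=F(n_1',\dots,n_d')$ has transcendence degree $d$, and that $\bigwedge_jd\log n_j'$ is a nonzero constant multiple of $\bigwedge_jd\log n_j$. Let $D$ be a linear combination, with constant coefficients, of the $n_j'\,\partial/\partial n_j'$. If $f\neq0$ and $Df/f$ is a Laurent polynomial in $n_1,\dots,n_d$, then $Df/f$ is constant.
\end{lem}

\begin{proof}
Make any invertible monomial change of the variables $n_j$, and let $\nu$ be the order of vanishing along $n_1=0$. A Laurent polynomial on which all such valuations are nonnegative is constant. So it suffices to show that $\nu(Df/f)\ge0$ for all $f\ne0$.

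After an invertible monomial change of the $n_j'$, which preserves the hypotheses, we have $\nu(n_j')=0$ for $j\ge2$. Put $e=\nu(n_1')$, and let bars denote images in the residue field. The residue of $\bigwedge_jd\log n_j'$ along $n_1=0$ is
\[
e\;d\log\overline{n_2'}\wedge\dots\wedge d\log\overline{n_d'} .
\]
By hypothesis it is nonzero. Thus $e\ne0$, and $\overline{n_2'},\dots,\overline{n_d'}$ are algebraically independent. For a polynomial $f=\sum_k(n_1')^kf_k(n_2',\dots,n_d')$, it follows that $\nu(f)=\min\{ek\mid f_k\ne0\}$. Since $D$ multiplies each monomial in the $n_j'$ by a constant, $\nu(Df/f)\ge0$. The same then holds for quotients of polynomials.
\end{proof}

Let $(n_\gamma')$ be the coordinates of an ordered Whittaker chart for $w_0$. Let $(n_k)$ be those of the chart of any reduced word of $w_0$. Both systems generate the field $F(u)$. The factor $x$ in $\dot w_0u=xb$ and the $T$-component $h$ of $b$ are functions of $u$, so they are common to the two charts. By (iii) and (iv), the square of $\bigwedge d\log n$ is a constant multiple of $(2\rho)(h)\,du^{\otimes2}$, and the same holds for $n'$. So the two systems satisfy the hypothesis of Lemma~\ref{lem:rigid}.

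Let $\gamma$ be the smallest index for $\prec$, and put $D=n_\gamma'\,\partial/\partial n_\gamma'$. By (v), $D$ preserves $F[u]$. Each $D\Delta_k/\Delta_k$ is therefore a Laurent polynomial in the $n_j$, and hence a constant. The $n_k$ are Laurent monomials in the $\Delta_j$, so $D$ is a constant linear combination of the $n_k\,\partial/\partial n_k$. Equivalently,
\[
D=\sum_kc_kE_k,\qquad c_k\in F .
\]
Suppose that $c_k\ne0$ for some $k$ with $k^-\ne0$, and take the smallest such $k$. By Lemmas~\ref{lem:regular} and~\ref{lem:pole}, the difference $Du_k-c_kE_ku_k$ lies in $F[u]$, while $E_ku_k$ does not. This contradicts $Du_k\in F[u]$. Hence only first occurrences of letters contribute, and there are constants $a_i$ such that
\[
D=\sum_ka_{i_k}\,n_k\frac{\partial}{\partial n_k}.
\]

Now compare property (ii) in the two charts. The chart of the word gives $D\phi_j(x)=-a_j\phi_j(x)$, and $\phi_j(x)\ne0$ because every letter occurs in $w_0$. In the other chart, let $B(i)$ be the part containing $\gamma$. Then $D\phi_j(x)=0$ for $j\ne i$, and $D\phi_i(x)=-1/n_\gamma'$. It follows that $a_j=0$ for $j\neq i$, and that $a_i\sum_{\delta\in B(i)}1/n_\delta'=1/n_\gamma'$. So $a_i=1$.

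Finally, compute the logarithmic derivative of $h$ along $D$ from property (iii) in each chart. By \eqref{eq:telescope},
\[
\gamma^\vee=\sum_{i_k=i}\gamma_k^\vee=\omega_i^\vee-w_0\omega_i^\vee .
\]
Thus the dual root system has a root which is a sum of two fundamental weights. The only dominant roots of an irreducible root system are the highest root and the highest short root. By the tables in \cite{Bou}, these are fundamental weights, except for the highest root in types $A_r$ and $C_r$. Hence the dual root system is of type $A_r$ or $C_r$, and $G$ is of type $A_r$ or $B_r$. This completes the proof of Theorem~\ref{thm:class}.

\section{Proof of Lemma~\ref{lem:zero}}\label{sec:lemma}

We use the notation of Section~\ref{sec:whit}. Choose a nondegenerate $G$-invariant symmetric bilinear form $\kappa$ on $\fk g$, and write $\ell=\kappa(X,\cdot)$. Then $X\in\fk g_{-1}$, and $X$ has a nonzero component in $\fk g_{-\alpha}$ for every simple root $\alpha$.

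Suppose that $P_Y(u)=0$ for all $Y$. Then $\Ad(u)X$ is orthogonal to $\fk u_-$, so it lies in $\fk l\oplus\fk u_-$. It is nilpotent, and hence so is its component in $\fk l$. By the Jacobson--Morozov theorem, some $l\in L$ conjugates this component into $\fk l\cap\fk n_-$. Thus $\Ad(lu)X\in\fk n_-$.

Write $lu=b_1\dot vb_2$, with $b_1,b_2\in B_-$ and $v$ in the restricted Weyl group. Then $\Ad(\dot v)\Ad(b_2)X\in\fk n_-$. The element $\Ad(b_2)X$ still has a nonzero component in $\fk g_{-\alpha}$ for each simple root $\alpha$. So $v$ sends all simple roots to positive roots, and $v=1$. Therefore $lu\in B_-$, and $u\in LU_-\cap U=\{1\}$. \qed

\end{document}
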